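\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\NPPP}{\mathcal{NP}^{\mathcal{PP}}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{The Periodic Joint Replenishment Problem is Strongly $\NPPP$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic joint replenishment problem is known to be strongly $\NP$-hard. We determine its exact complexity. It is $\NPPP$-complete, with integer or with real cycle times, even if all costs and the budget are written in unary. It therefore lies outside the polynomial hierarchy unless the hierarchy collapses. We also prove that the finite horizon problem is strongly $\NP$-hard, and that the strict problem with a real base period is $\NP$-complete.
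\end{abstract}

\section{Introduction}

In the Joint Replenishment Problem (JRP) several commodities are bought from one supplier. Each has its own ordering and holding costs, and one more cost is paid at every time at which anything is ordered. In the Periodic JRP (PJRP) demand is stationary and each commodity is ordered at the multiples of a cycle time. We study the complexity of deciding whether some choice of cycle times meets a given budget. The answer depends on three features of the model.

\begin{itemize}
\item Joint orders: In the General PJRP, or simply PJRP, the joint cost is paid only when some commodity is ordered. In the Strict PJRP all cycle times are multiples of a base period, and the joint cost is paid once per base period.
\item Integrality: Cycle times are either positive integers or positive reals.
\item Horizon: The horizon is infinite unless stated otherwise.
\end{itemize}

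The class $\NPPP$ consists of the problems that can be solved by guessing a short solution and checking it with a counting oracle. Our main result is the following.

\begin{theorem}\label{main}
PJRP is $\NPPP$-complete under polynomial-time many-one reductions, both for integer and for real cycle times. This remains true when all costs and the budget are positive integers written in unary.
\end{theorem}

By Toda's theorem \cite{Toda}, $\NPPP$ contains the polynomial hierarchy. Hence, unless the hierarchy collapses, PJRP is not in $\NP$ and cannot be solved in polynomial time even with an oracle for integer linear programming.

\subsection{Literature review}

\textbf{Strict PJRP.} Goyal \cite{Goyal} solved this model by enumeration. For an integer base period, Schulz and Telha \cite{ST2} proved that two commodities make it as hard as factoring. They also proved $\NP$-hardness under randomized reductions, assuming the Riemann hypothesis in the cited version. We know of no earlier $\NP$-hardness proof for a real base period. Theorem~\ref{strict} gives one.

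\textbf{General PJRP.} Schulz and Telha \cite{ST1} reduced factoring to this problem. The closest work to ours is that of Cohen-Hillel and Yedidsion \cite{CY}, who proved strong $\NP$-hardness for integer cycle times using bounded gaps between primes. Tuisov and Yedidsion \cite{TY} extended that result to real cycle times. Segev \cite{Segev} gave an efficient approximation scheme for real cycle times, and observed that even computing the cost of a given policy may not be trivial. We show that comparing this cost with a budget is $\PP$-complete.

We take the outline of our reduction from \cite{CY}. Some commodities have their cycle times fixed at products of coprime numbers. Others choose between two nearby values, which are made attractive by fixed commodities ordered at small multiples of those values. From \cite{TY} we take the idea of forcing all real cycle times to share one scale factor.

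The new difficulty is that a counting problem is visible only in exponentially small terms of the cost. All larger terms must be known and must be the same for all competing policies, although only polynomially bounded integers are available. We achieve this by cancellation (Lemma~\ref{cancel}) and by tuning (Lemma~\ref{atoms}). The only analytic number theory needed is Brun's sieve. Our use of interpolation follows Valiant \cite{Valiant}. Approximating vertex weights to exponential precision by a contracting recursion is a known technique for the independence polynomial \cite{BGGS}.

\textbf{Finite horizon.} This case is proved $\NP$-hard in \cite{CY}, with a horizon that is not polynomially bounded, and strong $\NP$-hardness is left unresolved there. Theorem~\ref{finite} gives the exact complexity for both encodings of the horizon.

Section~\ref{model} defines the model and proves membership in $\NPPP$. Section~\ref{hard} proves hardness. Sections~\ref{secfinite} and~\ref{secstrict} treat the finite horizon and the strict problem, and Section~\ref{summary} collects the results.

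\section{Model Formulation}\label{model}

An instance consists of the following positive integers:
\begin{align*}
N&-\text{the number of commodities},\\
K_c,\ h_c&-\text{the ordering cost and the holding cost of commodity }c,\\
K_0&-\text{the joint ordering cost},\\
C&-\text{the budget per unit of time}.
\end{align*}
As in \cite{CY}, all demand rates are normalized to $2$. A \emph{policy} is a vector $t=(t_c)$ of cycle times, and commodity $c$ is ordered at times $0,t_c,2t_c,\dots$. Its \emph{standalone cost} is $g_c(t_c)=K_c/t_c+h_ct_c$. The long-run number of ordering times per unit of time is
\[
D(t)=\sum_{\emptyset\ne S\subseteq[N]}\frac{(-1)^{|S|+1}}{\lcm(t_c:c\in S)},
\]
where a term is zero if there is no positive common multiple. The total cost is
\[
TC(t)=\sum_c g_c(t_c)+K_0D(t),
\]
and PJRP asks whether some policy has $TC(t)\le C$.

Write $TC(t)=A(t)+H(t)$, where $H(t)=\sum_ch_ct_c$. Then $TC(\beta t)=A(t)/\beta+\beta H(t)$, so
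\begin{equation}\label{scale}
\min_{\beta>0}TC(\beta t)=2\sqrt{A(t)H(t)}.
\end{equation}

The \emph{overlap} of two cycle times is $o(s,s')=1/\lcm(s,s')$. If the commodities are partitioned into at least two nonempty groups $S$, then
\begin{equation}\label{overlap}
\sum_S D(t_S)-\sum_{\{c,c'\}}o(t_c,t_{c'})\ \le\ D(t)\ \le\ \sum_S D(t_S)-\max_{\{c,c'\}}o(t_c,t_{c'}),
\end{equation}
where $c$ and $c'$ lie in different groups. Indeed, a time used by $j\ge1$ groups is overcounted $j-1$ times in $\sum_SD(t_S)$, and it is shared by at least $j-1$ such pairs.

\begin{lemma}\label{member}
In both versions of PJRP an optimal policy exists. Both versions belong to $\NPPP$, even with binary input.
\end{lemma}

\begin{proof}
Let $U=TC(1,\dots,1)$, an integer with $U\ge\max\{N,K_0\}$. A policy of cost at most $U$ has $1/U\le t_c\le U$ for all $c$. For an integer policy $t$ and $P=\prod_ct_c$, the number $P\cdot D(t)$ counts the integers in $[1,P]$ that are divisible by some $t_c$. It is a $\#\mathcal P$ function, so it can be computed with a $\PP$ oracle. This settles the integer version.

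For the real version, join $c$ and $c'$ if $\lcm(t_c,t_{c'})\le64U^6$. Suppose that $TC(t)\le U$ and that this graph is disconnected. Split it into two nonempty sides with no edge between them, and pick $c,c'$ on different sides with $t_c\ge t_{c'}$. Dirichlet's approximation theorem gives positive integers $p$ and $q\le8U^2$ with $|qt_c/t_{c'}-p|\le1/(8U^2)$. Multiply all cycle times on the side of $c$ by $\beta=pt_{c'}/(qt_c)$.

Since $|\beta-1|\le1/(8qU^2)$, the cost of that side taken alone grows by at most $2|\beta-1|U\le1/(4qU)$. The new overlap of $c$ and $c'$ is at least $1/(q\beta t_c)\ge1/(2qU)$. By \eqref{overlap}, the total cost falls by at least
\[
\frac1{2qU}-\frac1{4qU}-\frac{K_0N^2}{64U^6}\ge\frac1{64U^3}.
\]
So after finitely many such steps the graph is connected.

Along each edge of a spanning tree, the ratio of the cycle times is then a fraction with numerator and denominator at most $64U^7$. Clearing denominators gives $t=\beta u$ for an integer vector $u$ with entries at most $(64U^7)^N$. There are finitely many such vectors, so by \eqref{scale} an optimum exists. To decide the instance, guess $u$ and test $4A(u)H(u)\le C^2$ with the oracle.
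\end{proof}

\section{$\NPPP$-Hardness of the PJRP}\label{hard}

\subsection{A reduction from \emph{E-MAJSAT} to \emph{PJRP}}

\begin{definition}\label{emaj}
Let $\varphi(x,z)$ be a CNF formula, where $x\in\{0,1\}^n$ and $z\in\{0,1\}^{n'}$. Let $f(x)$ be the number of $z$ that satisfy $\varphi(x,z)$. Given $\varphi$ and an integer $1\le k\le2^{n'}$, is there an $x$ with $f(x)\ge k$?
\end{definition}

This problem is $\NPPP$-hard under many-one reductions, because it contains the complete problem \emph{E-MAJSAT} of Littman, Goldsmith and Mundhenk \cite{LGM}, in which $k$ is the majority threshold. We may assume that $n\ge1$ and that no clause is empty or mentions a variable twice.

Our construction takes $\varphi$ and a graph $X$ on $[n]$. Let $\cut(x)$ be the number of edges $ij$ of $X$ with $x_i\ne x_j$. We build an instance $\Gamma$ in which minimizing the cost amounts to maximizing $\cut(x)+\varepsilon f(x)$ for a tiny $\varepsilon>0$.

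Let $\nu\ge\max\{2,n,n'\}$ be the length of the input $(\varphi,X)$, and put
\[
Q=\nu^{c_1},\qquad y=Q^{-3}.
\]
Call a quantity \emph{small} if it is at most $(\nu\log_2Q)^{O(1)}$, with an absolute exponent that does not depend on $c_1$. We fix the integer constant $c_1$ so large that each of the finitely many small bounds used below is at most $Q/100$. Absolute constants are small.

\subsubsection{Counting with positive weights}

Introduce $2n$ \emph{literal vertices} $\ell_{i,0},\ell_{i,1}$, for $i\in[n]$. Given $x$, call $\ell_{i,x_i}$ \emph{live} and $\ell_{i,1-x_i}$ \emph{dead}. For a graph $G$, which may contain literal vertices, let
\[
Z_G(x)=\sum_I y^{|I|},
\]
where $I$ ranges over the independent sets of $G$ that contain no dead vertex. Call $G$ \emph{shielded} if it contains all literal vertices, no two of them are adjacent, and their neighborhoods are pairwise disjoint and of equal size.

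The computations in the next two lemmas take time polynomial in $\nu$ and $\log Q$, so their outputs have small length.

\begin{lemma}\label{interp}
One can compute shielded graphs $G_r$ and rationals $\alpha_r$ such that $f(x)=\sum_r\alpha_rZ_{G_r}(x)$ for all $x$.
\end{lemma}

\begin{proof}
Form the following blocks of vertices. Each vertex carries a partial assignment.
\begin{itemize}
\item For each $x_i$ there are four vertices $(i,a,b)$ with $a,b\in\{0,1\}$. The vertex $(i,a,b)$ assigns $a$ to $x_i$.
\item For each $z_j$ there are two vertices, one for each value.
\item For each clause there is one vertex per literal. The $j$th vertex makes the first $j-1$ literals false and the $j$th true.
\end{itemize}
Let $d$ be the number of blocks. Join two vertices if they lie in the same block or their assignments conflict. Add the literal vertices, and join $\ell_{i,b}$ to $(i,0,1-b)$ and $(i,1,1-b)$.

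Give weight $y$ to the literal vertices, weight $\rho$ to the vertices $(i,a,b)$ with $a\ne b$, and weight $\pi$ to all others. The weight of a set is the product of the weights of its elements. Let $P_x(\pi,\rho)$ be the total weight of the independent sets with no dead vertex. This polynomial has degree at most $d$.

A term of degree $d$ uses one vertex from each block. Such a choice is the same as a satisfying assignment $(a,z)$ of $\varphi$ together with arbitrary bits $b_1,\dots,b_n$. The live vertex $\ell_{i,x_i}$ can be added exactly when $b_i=x_i$. Summing over $b_i$, the block of $x_i$ and this vertex contribute
\[
\pi(1+y)+\rho\quad\text{if }a_i=x_i,\qquad\qquad \pi+\rho(1+y)\quad\text{if }a_i\ne x_i.
\]
The second expression vanishes at $(\pi,\rho)=(1+y,-1)$. At this point the degree $d$ part of $P_x$ therefore equals
\[
(1+y)^{d-n}(2y+y^2)^nf(x).
\]

By interpolation, $f(x)$ is thus a linear combination of the values $P_x(jy,j'y)$, $1\le j,j'\le d+1$, with computable coefficients that do not depend on $x$. Replace each vertex of weight $\pi$ by a clique of $j$ copies, and each vertex of weight $\rho$ by a clique of $j'$ copies, where copies inherit all adjacencies. The resulting graph $G$ has $Z_G(x)=P_x(jy,j'y)$. It is shielded, since each literal vertex has $j+j'$ neighbors of its own.
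\end{proof}

The coefficients $\alpha_r$ may be negative. The next lemma lets us make them positive at the price of a known additive constant.

\begin{lemma}\label{cancel}
For a shielded graph $G$ of small size one can compute graphs $G^{(1)},G^{(2)},\dots$ and a rational $\zeta_G$ such that
\[
Z_G(x)+y^2\sum_jZ_{G^{(j)}}(x)=\zeta_G\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Let $uv$ be an edge of a graph $F$, where neither end is a literal vertex. Let $F'$ be $F$ without $u$, $v$ and their neighbors. The independent sets gained by deleting the edge are those containing both ends, so $Z_{F-uv}=Z_F+y^2Z_{F'}$.

Delete all such edges of $G$ one at a time, and let the $G^{(j)}$ be the graphs $F'$ that arise. What remains consists of some number $p$ of isolated non-literal vertices and $2n$ disjoint stars. The stars are centered at the literal vertices and all have the same number $q$ of leaves. Exactly $n$ centers are live, whatever $x$ is. Hence the identity holds with
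\[
\zeta_G=(1+y)^{p+qn}\bigl((1+y)^q+y\bigr)^n.\qedhere
\]
\end{proof}

Put $\varepsilon=2^{-n'-2}/(1+\max_r|\alpha_r|)$, so that $0\le\varepsilon f(x)\le1/4$. Make a list of graphs $F_j$ with weights $\mu_j$ as follows.
\begin{itemize}
\item Each $G_r$ is listed with weight $y^2+y^4\varepsilon\alpha_r$.
\item Each graph that Lemma~\ref{cancel} produces from a $G_r$ is listed with weight $y^4$.
\item For each edge $ii'$ of $X$, the four-vertex graph with edges $\ell_{i,0}\ell_{i',0}$ and $\ell_{i,1}\ell_{i',1}$ is listed with weight $y^2$. Its value at $x$ is $1+2y+y^2$ if $x_i\ne x_{i'}$, and $1+2y$ otherwise.
\end{itemize}
All weights lie in $[y^4,2y^2]$. By Lemmas~\ref{interp} and~\ref{cancel}, $\sum_j\mu_jZ_{F_j}(x)$ equals $y^4(\cut(x)+\varepsilon f(x))$ plus a computable constant.

We merge the list into one hypergraph, the \emph{core}. Let $V$ be the union of the vertex sets $V(F_j)$. The core has the vertices of $V$, each of weight $y$, one \emph{selector} $\sigma_j$ of weight $\mu_j$ for each $j$, and a vertex $\bot$ of weight $1$. Its edges are
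\begin{gather*}
\{\sigma_j,\sigma_{j'}\}\ \ (j\ne j'),\qquad \{\sigma_j,v\}\ \ (v\in V\setminus V(F_j)),\qquad \{\sigma_j,u,v\}\ \ (uv\in E(F_j)),\\
\{\bot,\sigma_j\}\ \ (\text{all }j),\qquad \{\bot,\ell_{i,b}\}\ \ (\text{all }i,b).
\end{gather*}
A set is independent if it contains no edge. Let $Z(x)$ be the total weight of the independent sets of the core with no dead vertex. Such a set contains at most one vertex outside $V$. Separating the cases gives
\begin{align}
Z(x)&=(1+y)^{|V|-n}+(1+y)^{|V|-2n}+\sum_j\mu_jZ_{F_j}(x)\notag\\
&=Z_0+y^4\bigl(\cut(x)+\varepsilon f(x)\bigr),\label{Z}
\end{align}
where $Z_0>0$ is a computable rational.

\subsubsection{Replacing weights by integers}

We will label the vertices by pairwise coprime integers. A label $a$ will act as the weight
\[
w(a)=\frac1{a-1}.
\]
These weights only approximate the prescribed ones, so we add a gadget that corrects them.

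Let $M$ be the number of core vertices other than $\bot$, and let
\[
J=\bigl\lceil\log_2\bigl(128M/(y^4\varepsilon)\bigr)\bigr\rceil.
\]
To each of these vertices $v=a_0$ attach a \emph{chain} of new vertices $b_1,a_1,\dots,b_J,a_J$. For $0\le j<J$, make each of the three pairs in $\{a_j,b_{j+1},a_{j+1}\}$ an edge. Call the resulting hypergraph $\mathcal H$. Its number of vertices $R$ and its number of edges are small. We identify each vertex with its label and call it an \emph{atom}.

Consider one chain with the weights $w$. Let $Y_j$ be the total weight of the independent subsets of $\{b_{j+1},a_{j+1},\dots,b_J,a_J\}$. Let $e_jY_j$ be the total weight of the independent subsets of $\{a_j,b_{j+1},\dots,a_J\}$ that contain $a_j$. Then $Y_J=1$, $e_J=w(a_J)$, and $e_jY_j=w(a_j)Y_{j+1}$ for $j<J$. Hence
\begin{equation}\label{chain}
Y_j=\bigl(1+w(b_{j+1})+e_{j+1}\bigr)Y_{j+1},\qquad e_j=\frac{w(a_j)}{1+w(b_{j+1})+e_{j+1}}.
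\end{equation}
Write $Y(v)=Y_0$ and $e(v)=e_0$. Summing over the chain produces the factor $Y(v)\ge1$ and gives $v$ the \emph{effective weight} $e(v)$. We require the following.

\begin{condition}\label{C1}
The atoms are pairwise coprime, and $\bot=2$.
\end{condition}

\begin{condition}\label{C2}
There are integers $m_1,\dots,m_n$, pairwise at least $10$ apart, with $\ell_{i,1}=m_i-1$ and $\ell_{i,0}=m_i+1$. These atoms lie in $[Q^3-2Q,Q^3]$.
\end{condition}

\begin{condition}\label{C3}
The selectors lie in $[Q^6/3,Q^{12}]$, and the atoms $b_j$ lie in $[Q^2/2,Q^3]$. All other atoms except $2$ lie in $[Q^3/3,Q^3]$.
\end{condition}

\begin{condition}\label{C4}
If a core vertex $v\ne\bot$ has prescribed weight $\mu$, then $|e(v)/\mu-1|\le2^{-J}$.
\end{condition}

\begin{lemma}\label{atoms}
Atoms satisfying Conditions \ref{C1}--\ref{C4} can be found in time polynomial in $\nu$.
\end{lemma}

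The proof is in the Appendix. By Condition~\ref{C3},
\begin{equation}\label{recip}
\sum_{a\ne2}\frac1a\le\frac{2R}{Q^2}\le\frac1Q,
\end{equation}
where the sum is over atoms. Define the computable rationals
\[
\kappa=\prod_a\Bigl(1-\frac1a\Bigr)\prod_vY(v),\qquad \gamma=\kappa y^4,\qquad D_0=1-\kappa Z_0.
\]

\subsubsection{The instance $\Gamma$}

Let $\theta=Q^{-50}$, $\Lambda=Q^{100}$ and $K_0=1$. For now we allow costs that are multiples of $1/4$. There are two sets of commodities.

\begin{itemize}
\item The set \emph{Constants} has one commodity $c$ for each edge of $\mathcal H$. Its \emph{target} $\tau_c$ is the product of the atoms of that edge, and
\[
h_c=\Lambda,\qquad K_c=\Lambda\tau_c^2+r_c.
\]
The integers $r_c$ are chosen below and satisfy $|r_c|\le Q\tau_c$.
\item The set \emph{Variables} has one commodity $i$ for each $i\in[n]$, with
\[
h_i=\frac14,\qquad K_i=\frac{m_i^2-1}4.
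\]
\end{itemize}

The number $N$ of commodities is small. The two \emph{Constants} with targets $2(m_i\pm1)$ are the \emph{guards} of $i$. By Condition~\ref{C3}, every target is at most $Q^{24}$, and every target that does not belong to a guard is at least $Q^5/6$.

For $x\in\{0,1\}^n$, let $t(x)$ be the policy with $t_c=\tau_c$ on \emph{Constants} and $t_i=m_i-1+2x_i$ on \emph{Variables}. Thus $t_i$ is the dead atom $\ell_{i,1-x_i}$.

\begin{claim}\label{density}
We have $Q^{-12}/4\le\gamma\le Q^{-12}$, and for every $x$,
\[
\bigl|D(t(x))-D_0+\gamma(\cut(x)+\varepsilon f(x))\bigr|\le\gamma\varepsilon/16.
\]
\end{claim}

\begin{proof}
By the Chinese remainder theorem, the integers divisible by exactly the atoms of a set $I$ have density $\prod_a(1-1/a)\prod_{a\in I}w(a)$. Under $t(x)$ nothing is ordered at such a time if and only if $I$ is independent in $\mathcal H$ and has no dead vertex. Summing over the chains gives
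\[
1-D(t(x))=\kappa\widetilde Z(x),
\]
where $\widetilde Z$ is defined like $Z$ but with the effective weights. The weight of $\bot$ is exact, since $w(2)=1$.

As $\widetilde Z\ge1$, we have $\kappa\le1$, and \eqref{recip} gives $\kappa\ge1/4$. By Condition~\ref{C4}, $\widetilde Z/Z$ lies between $(1-2^{-J})^M$ and $(1+2^{-J})^M$. Hence $|Z/\widetilde Z-1|\le2M2^{-J}$. Since $\kappa\widetilde Z\le1$,
\[
|\kappa Z-\kappa\widetilde Z|\le2M2^{-J}\le y^4\varepsilon/64\le\gamma\varepsilon/16.
\]
Now apply \eqref{Z}.
\end{proof}

The number $D_0$ has too many digits to appear in a unary budget, so we absorb it into the $r_c$. Let a rational \emph{level} $\xi\in[0,\nu^2]$ be given. Each application below specifies it. Put $\eta=\gamma\xi-D_0$. Claim~\ref{density} gives $|\eta|\le2$.

Let $P$ be the product of all atoms, so that $1/P\le2^{-J}\le\gamma\varepsilon/16$. By the Chinese remainder theorem we can compute integers $p$ and $0\le p_a<a$ with
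\[
\frac{\lfloor\eta P\rfloor}P=p+\sum_a\frac{p_a}a,\qquad |p|\le R+3.
\]
Every atom divides some target. Assign each term $p_a/a$ to one commodity whose target is divisible by $a$, and assign $p$ to any commodity in \emph{Constants}. Let $r_c/\tau_c$ be the sum of the terms assigned to $c$. Then $r_c$ is an integer and $|r_c/\tau_c|\le2R+3\le Q$.

Define $\Psi(x)=\sum_cr_c/\tau_c+D(t(x))$. By Claim~\ref{density},
\begin{equation}\label{psi}
\bigl|\Psi(x)-\gamma\bigl(\xi-\cut(x)-\varepsilon f(x)\bigr)\bigr|\le\gamma\varepsilon/8.
\end{equation}
Put $H_0=\Lambda\sum_c\tau_c+\frac14\sum_im_i$ and $\iota(x)=\frac14\sum_i(2x_i-1)$. Direct substitution gives
\begin{equation}\label{AH}
H(t(x))=H_0+\iota(x),\qquad A(t(x))=H_0-\iota(x)+\Psi(x).
\end{equation}

The budget is $C=2H_0$. After multiplication by $4$, all costs and the budget are positive integers below $Q^{150}$. So $\Gamma$ can be written in unary in polynomial time. We analyze the unscaled instance.

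\subsection{Optimality analysis}

Fix a policy $t$ and a commodity $c$. By \eqref{overlap}, the cost of adding $c$ with cycle time $s$ to the other commodities lies between
\begin{align*}
LB_c(s)&=g_c(s)+\max\Bigl\{0,\ \frac1s-\sum_{c'\ne c}o(s,t_{c'})\Bigr\}\quad\text{and}\\
UB_c(s)&=g_c(s)+\frac1s-\max_{c'\ne c}o(s,t_{c'}).
\end{align*}
Call $t$ \emph{stable} if $LB_c(t_c)\le UB_c(s)+Q^{-4}$ for every $c$ and every cycle time $s\le Q^{24}$ allowed in the version under study. An optimal policy is stable. The slack $Q^{-4}$ is used only in Section~\ref{secfinite}.

\subsubsection{Cycle times of the \emph{Constants}}

\begin{claim}\label{const}
In a stable policy, $|t_c/\tau_c-1|<\theta$ for every $c$ in \emph{Constants}. In the integer version, $t_c=\tau_c$.
\end{claim}

\begin{proof}
Write $t_c=\beta\tau_c$. Then
\begin{equation}\label{gconst}
g_c(\beta\tau_c)-g_c(\tau_c)=\Lambda\tau_c\frac{(\beta-1)^2}\beta+\frac{r_c}{\tau_c}\cdot\frac{1-\beta}\beta.
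\end{equation}
By stability this is at most $1/\tau_c+Q^{-4}\le1$. With $e=|\beta-1|$, multiplying by $\beta$ gives $2(e/\theta)^2\le1+(Q+1)e$. If $e\ge\theta$, the left side is at least $1+e/\theta$, a contradiction. The last assertion follows from $\theta\tau_c<1$.
\end{proof}

\subsubsection{Cycle times of the \emph{Variables}}

The standalone cost of commodity $i$ is
\begin{equation}\label{gvar}
g_i(s)=\frac{m_i}2+\frac{(s-m_i)^2-1}{4s}.
\end{equation}
In particular, for $|\beta-1|<\theta$,
\begin{equation}\label{gnear}
\Bigl|g_i\bigl(\beta(m_i\pm1)\bigr)-\frac{m_i}2\Bigr|=\Bigl|\frac{m_i(\beta-1)^2}{4\beta}\pm\frac{\beta-1/\beta}4\Bigr|\le\theta.
\end{equation}

\begin{claim}\label{var}
In a stable policy, $t_i$ is half the cycle time of one of the guards of $i$.
\end{claim}

\begin{proof}
Let $s$ be half the cycle time of a guard of $i$. By Claim~\ref{const}, $s$ is allowed in either version. Its overlap with that guard is $1/(2s)$. Stability and \eqref{gnear} give
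\begin{equation}\label{upper}
LB_i(t_i)-\frac{m_i}2\le\theta+\frac1{2s}+Q^{-4}\le\frac{0.55}{m_i}.
\end{equation}
By \eqref{gvar}, $g_i-m_i/2$ is negative at $m_i$ and exceeds $0.55/m_i$ at $m_i\pm2$. Convexity gives $|t_i-m_i|<2$. This holds for every $i$.

Suppose that the claim fails for $i$. We show that $\lcm(t_i,t_c)\ge Qt_i$ for every other commodity $c$. If $c$ is in \emph{Constants} and is not a guard, then already $t_c\ge Q^5/7\ge Qt_i$.

Otherwise $c$ is some $j$ in \emph{Variables} or a guard of some $j$. Accordingly $t_c=s'$ or $t_c=2s'$, where $|s'-m_j|<2$. We have $s'\ne t_i$, by Condition~\ref{C2} if $j\ne i$ and by assumption if $j=i$. Also $|t_i-s'|\le4Q$. A common multiple $qt_i=ps'$ has $p\ne q$, so
\[
s'\le|p-q|s'=q|t_i-s'|\le4Qq.
\]
Hence $q\ge Q$, as asserted.

The overlaps of $i$ therefore sum to at most $N/(Qt_i)\le0.01/t_i$. By \eqref{gvar},
\[
LB_i(t_i)-\frac{m_i}2\ge-\frac{0.25}{t_i}+\frac{0.99}{t_i}>\frac{0.55}{m_i},
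\]
which contradicts \eqref{upper}.
\end{proof}

\begin{theorem}\label{structure}
In the integer version, every stable policy for $\Gamma$ is $t(x)$ for some $x$. In the real version, every optimal policy is $\beta\,t(x)$ for some $x$ and some $\beta>0$.
\end{theorem}

\begin{proof}
The first part follows from Claims~\ref{const} and~\ref{var}. In the real version the same claims give $t_c=\beta_cu_c$ for all commodities, where $u=t(x)$ for some $x$ and $|\beta_c-1|<\theta$. Group the commodities by the value of $\beta_c$, and suppose that there are at least two groups.

Let $L$ be a positive common multiple of $t_c$ and $t_{c'}$, where $\beta_c\ne\beta_{c'}$. Then $L/\beta_c$ and $L/\beta_{c'}$ are distinct integers, so $1/L\le|1/\beta_c-1/\beta_{c'}|\le3\theta$. Thus $o(t_c,t_{c'})\le3\theta$, whereas $o(u_c,u_{c'})\ge Q^{-48}$. For each group $S$ we have $D(t_S)\ge(1-\theta)D(u_S)\ge D(u_S)-\theta$. Applying \eqref{overlap} to $t$ and then to $u$ gives
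\[
D(t)\ge\sum_SD(u_S)-4N^2\theta\ge D(u)+Q^{-48}-4N^2\theta.
\]
By \eqref{gconst} and \eqref{gnear}, $g_c(t_c)\ge g_c(u_c)-2Q\theta$ for every commodity. Hence
\[
TC(t)-TC(u)\ge Q^{-48}-(4N^2+2QN)Q^{-50}>0,
\]
and $t$ is not optimal.
\end{proof}

\subsubsection{Deciding $\Gamma$ decides $\varphi$}

\begin{proof}[Proof of Theorem~\ref{main}]
Membership is Lemma~\ref{member}. For hardness, take an instance $(\varphi,k)$ of Definition~\ref{emaj}. Double the number of $x$-variables by adding variables that occur in no clause, and let $n$ be the new number. Let $X$ be a perfect matching between the old and the new variables. Every assignment to the old variables extends to an $x$ with $\cut(x)=n/2$, and every such $x$ has $\iota(x)=0$. Build $\Gamma$ with
\[
\xi=\frac n2+\varepsilon\Bigl(k-\frac12\Bigr).
\]

By Lemma~\ref{member}, Theorem~\ref{structure}, \eqref{scale} and \eqref{AH}, the budget $2H_0$ can be met if and only if some $x$ satisfies
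\begin{equation}\label{test}
\Psi(x)\le0\quad\text{(integer version)},\qquad \Psi(x)\le\frac{\iota(x)^2}{H_0+\iota(x)}\quad\text{(real version)}.
\end{equation}
Both right sides lie between $0$ and $n^2/\Lambda<\gamma/2$.

If $\cut(x)<n/2$, then \eqref{psi} gives $\Psi(x)\ge\gamma(1-\frac14-\frac18)>\gamma/2$, so $x$ fails both tests.

If $\cut(x)=n/2$, both tests read $\Psi(x)\le0$. By \eqref{psi}, $\Psi(x)$ is within $\gamma\varepsilon/8$ of $\gamma\varepsilon(k-\frac12-f(x))$. So $x$ passes if and only if $f(x)\ge k$.
\end{proof}

\begin{corollary}
Deciding whether a given integer policy meets the budget is $\PP$-complete, even if all numbers are written in unary.
\end{corollary}

\begin{proof}
The question compares a $\#\mathcal P$ function with a computable threshold, so it is in $\PP$. For hardness, use the construction above with a formula that does not involve $x$. Deciding $f\ge k$ is then $\PP$-hard. For any fixed $x$ with $\cut(x)=n/2$, the policy $t(x)$ meets the budget exactly when $f\ge k$.
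\end{proof}

\section{Complexity of the PJRP with a finite horizon}\label{secfinite}

Let the periods be $0,\dots,T-1$, and let the cycle times be integers in $[1,T]$. A full cycle of commodity $c$ costs $K_c+h_ct_c^2$. A last, incomplete cycle of length $s<t_c$ costs $K_c+h_cs^2$. Each period with an order costs $K_0$. Let $TC_T(t)$ be the total divided by $T$. We ask whether some policy has $TC_T(t)\le C$.

\begin{theorem}\label{finite}
The finite horizon PJRP is $\NP$-complete when all numbers, including $T$, are written in unary. It is $\NPPP$-complete when $T$ is written in binary, whether the other numbers are in unary or in binary.
\end{theorem}

We first show that the analysis of $\Gamma$ survives a polynomially bounded horizon.

\begin{claim}\label{transfer}
Let $T\ge Q^{500}$. Every optimal policy for $\Gamma$ with horizon $T$ is of the form $t(x)$. Moreover, $|TC_T(t(x))-TC(t(x))|\le Q^{-13}$ for all $x$.
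\end{claim}

\begin{proof}
The policy $(1,\dots,1)$ costs at most $Q^{150}$. Full cycles cover at least half of the horizon, so commodity $c$ costs at least $h_ct_c/2$ per period. An optimal policy thus has $t_c\le8Q^{150}$.

For a cycle time $s\le8Q^{150}$, the standalone cost per period differs from $g_c(s)$ by at most $(K_c+h_cs^2)/T\le Q^{-99}$. The frequency of any residue class among the $T$ periods differs from its density by at most $1/T$. So $LB_c$ and $UB_c$ bound the marginal cost up to an error of $Q^{-99}+N/T$. An optimal policy is therefore stable, and Theorem~\ref{structure} applies.

It remains to compare the frequency of orders under $t(x)$ with $D(t(x))$. Whether a period has an order depends only on its parity $p$ and on the set $I$ of odd atoms dividing it. By M\"obius inversion, the indicator of an order equals $\sum_{S\subseteq I}\chi_p(S)$ for coefficients with $|\chi_p(S)|\le2^{|S|}$.

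Keep only the terms with $|S|\le13$. This causes no error if $|I|\le13$. Otherwise each retained $S$ lies in a $14$-element subset of $I$, and the error is at most
\[
1+(3^{14}-2^{14})\binom{|I|}{14}\le3^{14}\binom{|I|}{14}.
\]
By \eqref{recip}, the mean of $\binom{|I|}{14}$ over either horizon is at most $Q^{-14}+R^{14}/T\le2Q^{-14}$.

The truncated sum is a combination of indicators of residue classes. The absolute values of its coefficients sum to at most $2\sum_{j\le13}(2R)^j\le Q^{14}$. Altogether the two costs differ by at most
\[
NQ^{-99}+4\cdot3^{14}Q^{-14}+Q^{14}/T\le Q^{-13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
For membership, guess the cycle times. The periods with an order can be counted directly if $T$ is unary, and with a $\PP$ oracle if $T$ is binary.

For hardness with unary $T$ we reduce from the $\NP$-complete problem \emph{MAX-CUT} \cite{GJS}: given $X$ and $1\le k\le n^2$, is there an $x$ with $\cut(x)\ge k$? Build $\Gamma$ from $X$ and the formula with no clauses, with $\xi=k-\frac12$, and let $T=Q^{500}$. By \eqref{psi}, $\Psi(x)\le-\gamma/5$ if $\cut(x)\ge k$. Otherwise $\Psi(x)\ge\gamma(\frac12-\frac14-\frac1{32})\ge\gamma/5$. Now $TC(t(x))=C+\Psi(x)$ and $\gamma/5>Q^{-13}$. By Claim~\ref{transfer}, the budget can be met exactly when the required cut exists.

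For binary $T$, use the instance from the proof of Theorem~\ref{main} with $T=Q^{500}P$. All cycle times of $t(x)$ divide $T$, so $TC_T(t(x))=TC(t(x))$. By Claim~\ref{transfer}, the answer is the same as for the infinite horizon.
\end{proof}

\section{$\NP$-Completeness of the Strict PJRP}\label{secstrict}

Here we choose a real base period $b>0$ and positive integer multipliers $k_c$. The cost is $K_0/b+\sum_cg_c(k_cb)$. We make the choice of $b$ a problem of simultaneous Diophantine approximation. Lagarias \cite{Lagarias} proved hardness for problems of this kind, but the argument below is direct.

\begin{theorem}\label{strict}
The Strict PJRP with a real base period is $\NP$-complete.
\end{theorem}

\begin{proof}
With $U$ as in Lemma~\ref{member}, we may assume $b\ge1/U$ and $k_c\le U^2$. For given multipliers the least cost is
\[
2\sqrt{\Bigl(K_0+\sum_cK_c/k_c\Bigr)\sum_ch_ck_c},
\]
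so the problem is in $\NP$.

Take an instance $(X,k)$ of \emph{MAX-CUT} with $n$ vertices and $m$ edges. By adding isolated vertices we may assume that $n$ is large. Put $B=2n^8$ and $K_0=B-1$. One commodity, the \emph{anchor}, has ordering cost $1$ and holding cost $B$. Every other commodity has holding cost $W\tau$ and ordering cost $W\tau^3$ for a pair $(\tau,W)$. We use
\[
(2B^i,\,B)\ \text{ for each vertex }i,\qquad (B^i+B^j+\tfrac12,\,1)\ \text{ for each edge }ij.
\]
The \emph{excess} of a solution is its cost minus $2B+\sum2W\tau^2$. Write $s=1/b$.

If the anchor has multiplier $1$, then the anchor and the joint cost together contribute $B(s-1)^2/s$ to the excess. Otherwise they contribute at least $2\sqrt{2B(B-1)}-2B\ge B/2$.

A commodity $(\tau,W)$ with multiplier $q$ contributes $W\frac{\tau}{qs}(q-\tau s)^2\ge0$. By convexity the best $q$ is within $1$ of $\tau s$. For $|s-1|\le n^{-3}$ its least contribution is therefore
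\begin{equation}\label{dioph}
\bigl(1+O(n^{-3})\bigr)W\|\tau s\|^2,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer.

Given $x\in\{0,1\}^n$, take $s=1+\sum_jx_j/(2B^j)$. Since $B$ is even, $\|B^is-x_i/2\|\le1/B$. The anchor term and each vertex contribute $O(1/B)$. For an edge $ij$, the number $\tau s$ is within $3/B$ of $(x_i+x_j+1)/2$ modulo $1$. So the excess is $(m-\cut(x))/4+O(1/n)$.

Conversely, take a solution with excess at most $n^2$. The anchor has multiplier $1$, and $|s-1|\le n^{-3}$. By \eqref{dioph}, $\|2B^is\|\le n^{-3}$ for each vertex. So there is an $x\in\{0,1\}^n$ with $\|B^is-x_i/2\|\le n^{-3}$ for all $i$. Each edge with $x_i=x_j$ contributes at least $1/4-O(n^{-3})$, and the excess is at least $(m-\cut(x))/4-O(1/n)$.

Thus a cut of size at least $k$ exists if and only if some solution has excess at most $(m-k)/4+1/8$. Multiplying the costs and the budget by $8$ makes them integers of polynomial length.
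\end{proof}

Large numbers are needed here unless $\mathcal P=\NP$. The best multiplier for $c$ is the least $q$ with $q(q+1)\ge K_c/(h_cb^2)$, which is monotone in $b$. So at most $NU^2$ vectors of multipliers occur for $b\ge1/U$. Enumerating them, in the manner of \cite{Goyal}, takes polynomial time for unary input.

\section{Summary}\label{summary}

The table lists the class for which each problem is complete. The one exception is the entry $\mathcal P$, which means only that the problem is solvable in polynomial time.

\begin{center}
\begin{tabular}{lcc}
\hline
Problem & Unary input & Binary input\\
\hline
PJRP, integer cycle times & $\NPPP$ & $\NPPP$\\
PJRP, real cycle times & $\NPPP$ & $\NPPP$\\
Checking a given integer policy & $\PP$ & $\PP$\\
PJRP, integer cycle times, finite horizon & $\NP$ & $\NPPP$\\
Strict PJRP, real base period & $\mathcal P$ & $\NP$\\
\hline
\end{tabular}
\end{center}

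For unary input, waiving the charge for empty joint orders thus turns a polynomial problem into an $\NPPP$-complete one. These results concern exact optimization, and they are consistent with the known approximation schemes.

\section*{Appendix: Proof of Lemma \ref{atoms}}

We use Brun's sieve in the following form, a special case of the fundamental lemma \cite[Theorem 2.5]{HR}. There are absolute constants $c_0>0$, $u_0\ge1$ and $z_0$ with this property. If $z\ge z_0$ and $L\ge z^{u_0}$, then any $L$ consecutive integers include at least $c_0L/(\log z)^2$ integers $a$ for which $a(a+2)$ has no prime factor below $z$.

\begin{claim}\label{sieve}
There is an absolute integer constant $u$ with the following property. If $\omega\ge2$ and the positive integer $E$ has at most $\omega$ distinct prime factors, then any $\omega^u$ consecutive integers include an $a$ with $\gcd(a(a+2),E)=1$.
\end{claim}

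\begin{proof}
Let $z=\max\{z_1,\omega^2\}$ for a large absolute constant $z_1\ge z_0$, and choose $u$ so that $L=\omega^u\ge z^{u_0}$ for all $\omega\ge2$. The prime factors of $E$ that are at least $z$ exclude at most $2\omega(L/z+1)\le4L/\sqrt z$ values of $a$. This is less than $c_0L/(\log z)^2$, so some value survives.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{atoms}]
We start with the atom $2$ and choose the others in turn. Each is at most $Q^{12}$, so the product $E$ of the atoms chosen so far has at most $12R\log_2Q$ prime factors. By Claim~\ref{sieve} there is a small $L$ such that, at every stage, any $L$ consecutive integers include an $a$ with both $a$ and $a+2$ coprime to $E$. Such an $a$ is found by computing greatest common divisors. It is odd, so $a$ and $a+2$ are coprime to each other. Choosing all atoms in this way gives Condition~\ref{C1}.

Put $\delta=Q^{-2}$. We use two kinds of steps.

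\emph{Step A.} Given $\lambda\in[y^4,2y]$, choose a new atom $a$ with $w(a)/\lambda-1\in[\delta,2\delta]$. This means
\[
\frac1{\lambda(1+2\delta)}\le a-1\le\frac1{\lambda(1+\delta)},
\]
an interval of length at least $Q/3$.

\emph{Step B.} Given $r\in[\delta,2\delta]$, choose a new atom $b$ with $r-w(b)\in[y,2y]$. This means
\[
\frac1{r-y}\le b-1\le\frac1{r-2y},
\]
an interval of length at least $y/(4\delta^2)=Q/4$.

Both steps are possible because $L$ is small.

We choose the literal atoms first. For $\lambda=y$, the atoms allowed by Step A lie in $[Q^3-2Q,Q^3]$. Since $n(L+12)$ is small, the allowed interval contains $n$ runs of $L+2$ consecutive integers, pairwise at least $10$ apart. In the $i$th run choose a pair $a,a+2$, and call it $m_i-1,m_i+1$. This gives Condition~\ref{C2}. Choose every remaining core atom by Step A, with $\lambda$ equal to its prescribed weight.

Now consider the chain at a core vertex $a_0$ with prescribed weight $\lambda_0$. Given $a_j$ and $\lambda_j$, put $r=w(a_j)/\lambda_j-1\in[\delta,2\delta]$. Choose $b_{j+1}$ by Step B, put $\lambda_{j+1}=r-w(b_{j+1})\in[y,2y]$, and choose $a_{j+1}$ by Step A for $\lambda_{j+1}$. Each round adds $O(\log Q)$ bits to the length of $\lambda_j$, so the procedure takes polynomial time. Condition~\ref{C3} follows from the two displayed intervals, since $\lambda\in[y^4,2y^2]$ for selectors and $\lambda\in[y,2y]$ in all other uses of Step A.

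By construction,
\[
\lambda_j=\frac{w(a_j)}{1+w(b_{j+1})+\lambda_{j+1}}.
\]
Comparing with \eqref{chain} gives
\[
\Bigl|\frac{e_j}{\lambda_j}-1\Bigr|=\frac{|\lambda_{j+1}-e_{j+1}|}{1+w(b_{j+1})+e_{j+1}}\le2y\Bigl|\frac{e_{j+1}}{\lambda_{j+1}}-1\Bigr|.
\]
Since $|e_J/\lambda_J-1|\le2\delta\le1$ and $2y\le1/2$, we obtain $|e_0/\lambda_0-1|\le2^{-J}$. This is Condition~\ref{C4}.
\end{proof}

\end{document}
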